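\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bn}{\mathsf{B}_n}
\newcommand{\Code}{\mathtt{Code}}
\newcommand{\zero}{\hat{0}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\title[Stembridge codes, Chow rings, and deletion of atoms]
{Stembridge codes, Chow rings, and deletion of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
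Answering a question of Stembridge, Liao showed that the cohomology rings of
the permutahedral and stellahedral varieties have monomial bases that
$\Sym_n$ permutes as it permutes Stembridge codes and extended codes. His
proof relies on the Gr\"obner basis theorem of Feichtner and Yuzvinsky for
building sets. We give a short direct proof, valid over $\Z$ for the Chow ring
and the augmented Chow ring of a matroid. Removing an atom from a lattice
splits the associated ring into smaller rings of the same kind, by division
by one monic polynomial. This gives spanning and linear independence together.
The augmented case is the same statement for the lattice of flats with one
element added at the bottom.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The permutahedron $\Pi_n$ is the convex hull of the $\Sym_n$-orbit of
$(1,2,\ldots,n)$. Its normal fan $\Sigma_n$ defines a smooth projective toric
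variety, the \emph{permutahedral variety} $X_{\Sigma_n}$, whose even Betti
numbers are the Eulerian numbers. The stellohedron $\widetilde\Pi_n$ of
Postnikov, Reiner, and Williams \cite{PRW} defines in the same way the
\emph{stellahedral variety} $X_{\widetilde\Sigma_n}$. The group $\Sym_n$ acts
on both.

A formula that Stanley \cite{Stanley} derived from work of Procesi
\cite{Procesi} shows that $H^*(X_{\Sigma_n})$ has the character of a
permutation representation. Stembridge \cite{Ste92,Ste94} realized this
character on a set of marked words, now called \emph{Stembridge codes}, and
asked for a basis of the cohomology that is itself permuted by $\Sym_n$. Such
bases were given by Cho, Hong, and Lee \cite{CHL} and by Lin \cite{Lin}.
Liao \cite{Liao} found a particularly explicit answer: the
Feichtner--Yuzvinsky monomials in the Chow ring of the Boolean matroid form a
permutation basis, in equivariant bijection with the codes. He proved the
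corresponding theorem for $X_{\widetilde\Sigma_n}$ by finding a monomial basis
for the augmented Chow ring of any matroid.

The difficulty in these theorems lies in showing that the monomials form a
basis. Liao quotes this from Feichtner and Yuzvinsky \cite{FY}, who prove it
for all building sets by reducing the syzygies of a Gr\"obner basis case by
case. To apply their theorem to the augmented Chow ring, he constructs a
larger lattice, proves that it is geometric, and determines the nested sets of
a building set in it. Eur found this construction independently; see
\cite[Section~5.1]{MM} and \cite{EHL}. Larson \cite{Larson} gave elementary
proofs of the basis theorems. He obtains spanning from a straightening
procedure, and independence from a degree map, projection formulas, and a
triangular pairing matrix. Further proofs in his paper use a grading by flats
and an algebra with straightening law. All of these are written in the
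simplicial generators of \cite{BES}, so a change of presentation and of basis
is still needed to reach Liao's monomials.

Our proof works in the original generators and has three parts. In the first,
we attach a ring $A(\LL)$ to any finite lattice with a strictly increasing
submodular function $r$. Unlike geometric lattices, these lattices stay in
their class when an atom $p$ is removed. In the second, we show that
\[
 A(\LL)=A(\LL\setminus p)\ \oplus
 \bigoplus_{0<i<r(p)-r(\zero)} x_p^{\,i}\,A(\LL_{\ge p}),
\]
which is visibly the recursion satisfied by the monomials. In the third, we
recognize the Chow ring and the augmented Chow ring as rings $A(\LL)$. The
argument needs no monomial order, straightening, degree map, duality, or
building set. Its model is Keel's presentation of the Chow ring of a blow-up
\cite{Keel}, although it uses no geometry. Section~\ref{sec:remarks} says which
ingredients come from earlier work. The only substantial result we quote is
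the standard presentation of the cohomology of a smooth toric variety, which
turns Stembridge's question into algebra.

The sections are arranged as follows. Section~\ref{sec:background} defines the
rings and states the basis theorem. Sections~\ref{sec:perm} and
\ref{sec:stell} deduce Liao's theorems for the two varieties, along with the
character formulas. Section~\ref{sec:proof} proves the basis theorem and can be
read directly after Section~\ref{sec:background}.

\section{Background on matroids and Chow rings}\label{sec:background}

\subsection{Matroids and their Chow rings}
Let $M$ be a matroid on a finite set $E$, with rank function $\rk$, closure
operator $\cl$, and lattice of flats $\LL(M)$. Recall that $\rk$ is submodular
and grades $\LL(M)$, and that the flats covering $F$ are the flats
$F\vee\cl(i)$ with $i\notin F$. In the \emph{Boolean matroid} $\Bn$, every
subset $F$ of $[n]=\{1,\ldots,n\}$ is a flat, of rank $|F|$.

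For loopless $M$, the \emph{Chow ring} \cite{FY,AHK} is
\[
 A(M)\coloneqq
 \frac{\Z[x_F:\emptyset\ne F\in\LL(M)]}
 {\langle x_Fx_G: F,G\text{ incomparable}\rangle
  +\langle\sum_{F\ni i}x_F: i\in E\rangle}.
\]
For any $M$, the \emph{augmented Chow ring} $\widetilde A(M)$ of \cite{BHMPW}
is the commutative ring with generators $y_i$ for $i\in E$ and $x_F$ for flats
$F\ne E$, and relations
\begin{equation}\label{eq:aug}
 x_Fx_G=0\ \ (F,G\text{ incomparable}),\qquad
 y_ix_F=0\ \ (i\notin F),\qquad
 y_i=\sum_{F\not\ni i}x_F.
\end{equation}
In $\widetilde A(M)$ we define one more element $x_E$ by
\begin{equation}\label{eq:xE}
 \sum_{F\in\LL(M)}x_F=0.
\end{equation}

Consider monomials $x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$, where
$\ell\ge0$ and $F_1\subsetneq\cdots\subsetneq F_\ell$ are flats, such that
\[
 1\le a_j<\rk F_j-\rk F_{j-1}\qquad\text{for }2\le j\le\ell.
\]
Let $FY(M)$ consist of those with $1\le a_1<\rk F_1$, and let
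$\widetilde{FY}(M)$ consist of those with $1\le a_1\le\rk F_1$. Both sets
contain the empty monomial $1$.

\begin{thm}[\cite{FY} for (a), \cite{Liao} for (b)]\label{thm:basis}
Let $M$ be a matroid.
\begin{itemize}
\item[(a)] If $M$ is loopless, then $FY(M)$ is a $\Z$-basis of $A(M)$.
\item[(b)] The set $\widetilde{FY}(M)$ is a $\Z$-basis of $\widetilde A(M)$.
\end{itemize}
\end{thm}

We prove this in Section~\ref{sec:proof}. The statements over $\mathbb Q$ and
$\mathbb C$ follow by extending scalars.

\subsection{Cohomology of toric varieties}

\begin{thm}[Danilov--Jurkiewicz; see {\cite[Theorem 12.4.4]{CLS}}]
\label{thm:DJ}
Let $\Sigma$ be a complete unimodular fan for a lattice $N$, with primitive ray
generators $v_\rho$ and torus-invariant divisors $D_\rho$. The ring
$H^*(X_\Sigma;\Z)$ is generated by the classes $x_\rho=[D_\rho]\in H^2$. Its
ideal of relations is generated by the products $\prod_{\rho\in S}x_\rho$,
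where $S$ is a set of rays not contained in a common cone, and the linear forms
$\sum_\rho m(v_\rho)x_\rho$ for $m\in\operatorname{Hom}(N,\Z)$.
\end{thm}

An automorphism $\sigma$ of $N$ preserving $\Sigma$ carries $D_\rho$ to
$D_{\sigma\rho}$. Its action $(\sigma^{-1})^*$ on cohomology is therefore
$x_\rho\mapsto x_{\sigma\rho}$.

We write $e_F=\sum_{i\in F}e_i\in\Z^n$. We also write $\ch$ for the Frobenius
characteristic (with complex coefficients), $h_m$ for the complete homogeneous
symmetric function, and $H(z)=\sum_{m\ge0}h_mz^m$.

\section{Eulerian case: permutahedra}\label{sec:perm}

\subsection{The cohomology ring}
The fan $\Sigma_n$ has lattice $\Z^n/\Z e_{[n]}$. Its rays are generated by
the $e_F$ with $\emptyset\ne F\subsetneq[n]$, and its cones correspond to
chains of such subsets. The linear relations of Theorem~\ref{thm:DJ} say that
$\sum_{i\in F\subsetneq[n]}x_F$ does not depend on $i$. Calling this invariant
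class $-x_{[n]}$, we obtain
\begin{equation}\label{eq:cohperm}
 H^*(X_{\Sigma_n};\Z)=A(\Bn),\qquad \sigma\cdot x_F=x_{\sigma(F)}.
\end{equation}

\subsection{Stembridge codes and the permutation basis}
A \emph{Stembridge code} on a nonempty finite set $S$ is a pair $(\alpha,f)$.
Here $\alpha:S\to\{0,1,2,\ldots\}$ is a word, with largest letter $\ell$ say,
and $f=(f(1),\ldots,f(\ell))$ is a sequence of integers with
\[
 1\le f(j)<|\alpha^{-1}(j)|.
\]
One displays $f$ by putting a hat on occurrence number $f(j)+1$ of the letter
$j$. The \emph{index} of the code is $\ind(\alpha,f)=\sum_jf(j)$. The group
$\Sym_n$ acts on the set $\Code_n$ of codes on $[n]$ by
$\sigma\cdot(\alpha,f)=(\alpha\circ\sigma^{-1},f)$.

The \emph{blocks} of a monomial $u=x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$ are
the sets $F_1,F_2\setminus F_1,\ldots,F_\ell\setminus F_{\ell-1}$, in this
order. For $u\in FY(\Bn)$, define $\phi(u)$ by writing the letters
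$1,\ldots,\ell$ on the blocks and $0$ elsewhere, and taking
$f=(a_1,\ldots,a_\ell)$.

\begin{thm}[\cite{Liao}]\label{thm:perm}
The set $FY(\Bn)$ is a basis of $H^*(X_{\Sigma_n};\Z)$ permuted by $\Sym_n$.
The map $\phi:FY(\Bn)\to\Code_n$ is an equivariant bijection, and
$\ind\phi(u)=\deg u$.
\end{thm}

\begin{exa}
For $n=7$ we have $\phi(x_{25}\,x_{12457}^2)=2\,1\,0\,2\,\hat1\,0\,\hat2$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The set is a basis by \eqref{eq:cohperm} and Theorem~\ref{thm:basis}(a). An
element of $FY(\Bn)$ and an element of $\Code_n$ are each specified by the same
data: a sequence of disjoint subsets $D_1,\ldots,D_\ell$ of $[n]$ and integers
$1\le a_j<|D_j|$. The map $\phi$ matches these data. On both sides a
permutation moves the sets and keeps the integers, and both degree and index
equal $\sum_ja_j$.
\end{proof}

Put $Q_n(t)=\sum_j\ch(H^{2j}(X_{\Sigma_n}))\,t^j$ and $Q_0(t)=1$.

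\begin{cor}[\cite{Procesi,Stanley}]
We have
$\displaystyle\sum_{n\ge0}Q_n(t)z^n=\frac{(1-t)H(z)}{H(tz)-tH(z)}$.
\end{cor}

\begin{proof}
We count orbits of codes, as in \cite{Ste92}. An orbit is determined by $f$ and
the multiplicities $m_0,\ldots,m_\ell$ of the letters. Its stabilizer is a
Young subgroup, so its characteristic is $h_{m_0}\cdots h_{m_\ell}$. The left
side is therefore $H(z)/(1-W)$, where
$W=\sum_{m\ge2}(t+\cdots+t^{m-1})h_mz^m$. Comparing coefficients of $z^m$ gives
$(1-t)(1-W)=H(tz)-tH(z)$.
\end{proof}

\section{Binomial Eulerian case: stellohedra}\label{sec:stell}

\subsection{The cohomology ring}
The normal fan $\widetilde\Sigma_n$ of the stellohedron has lattice $\Z^n$. Its
cones are generated by the sets
\[
 \{e_i:i\in I\}\cup\{-e_{[n]\setminus F}:F\in\mathcal F\},
\]
where $I\subseteq[n]$ and $\mathcal F$ is a possibly empty chain of proper
subsets of $[n]$, all containing $I$; see \cite{BHMPW,EHL}. Write $y_i$ and
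$x_F$ for the classes of the two kinds of rays. The relations of
Theorem~\ref{thm:DJ} are then exactly \eqref{eq:aug}, and the class $x_{[n]}$
defined by \eqref{eq:xE} is invariant. Hence
\begin{equation}\label{eq:cohstell}
 H^*(X_{\widetilde\Sigma_n};\Z)=\widetilde A(\Bn),\qquad
 \sigma\cdot x_F=x_{\sigma(F)}.
\end{equation}

\subsection{Extended codes and the permutation basis}
An \emph{extended code} \cite{Liao} is either the word $\infty\cdots\infty$, of
index $-1$, or a Stembridge code on a nonempty subset of $[n]$, with its usual
index and with $\infty$ in the remaining positions. These form a set
$\widetilde\Code_n$, on which $\Sym_n$ acts by permuting positions.

Let $\widetilde\phi(1)=\infty\cdots\infty$. For any other
$u=x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}\in\widetilde{FY}(\Bn)$, define
$\widetilde\phi(u)$ by writing $\infty$ outside $F_\ell$ and filling the blocks
as follows.
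\begin{itemize}
\item If $a_1=1$, use the letters $0,\ldots,\ell-1$ and take
$f=(a_2,\ldots,a_\ell)$.
\item If $a_1\ge2$, use the letters $1,\ldots,\ell$ and take
$f=(a_1-1,a_2,\ldots,a_\ell)$.
\end{itemize}

\begin{thm}[\cite{Liao}]\label{thm:stell}
The set $\widetilde{FY}(\Bn)$ is a basis of $H^*(X_{\widetilde\Sigma_n};\Z)$
permuted by $\Sym_n$. The map
$\widetilde\phi:\widetilde{FY}(\Bn)\to\widetilde\Code_n$ is an equivariant
bijection, and $\ind\widetilde\phi(u)=\deg u-1$.
\end{thm}

\begin{exa}
For $n=6$, the monomials $x_{25}\,x_{1245}$ and $x_{25}^2\,x_{1245}$ correspond
to $1\,0\,\infty\,\hat1\,0\,\infty$ and $2\,1\,\infty\,\hat2\,\hat1\,\infty$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:stell}]
The set is a basis by \eqref{eq:cohstell} and Theorem~\ref{thm:basis}(b). On
each block after the first, the condition on the exponent is the condition on
the corresponding value of $f$. If $a_1=1$, the first block need only be
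nonempty, so these monomials correspond bijectively to the extended codes
containing $0$. If $a_1\ge2$, the condition on the first block reads
$1\le a_1-1<|F_1|$, so these monomials correspond bijectively to the extended
codes that contain a finite letter but no $0$. Equivariance and the formula for
the index are immediate from the definition.
\end{proof}

\begin{cor}[\cite{SW}]
We have
$\displaystyle\sum_j\ch(H^{2j}(X_{\widetilde\Sigma_n}))\,t^j
=h_n+t\sum_{k=1}^nh_{n-k}Q_k(t)$.
\end{cor}

\begin{proof}
The word $\infty\cdots\infty$ contributes $h_n$. The extended codes with
$k\ge1$ finite letters form the $\Sym_n$-set induced from the
$(\Sym_k\times\Sym_{n-k})$-set $\Code_k$, with $\Sym_{n-k}$ acting trivially.
They contribute $t\,h_{n-k}Q_k(t)$.
\end{proof}

\section{Both bases come from deleting atoms}\label{sec:proof}

\subsection{The ring of a weighted lattice}

\begin{defi}
A \emph{weighted lattice} is a finite lattice $\LL$, with least element
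$\zero$, together with a strictly increasing submodular function
$r:\LL\to\Z$. We write $d(F,G)=r(G)-r(F)$ for $F\le G$. Since $r$ is
increasing, submodularity is equivalent to
\begin{equation}\label{eq:sub}
 d(F,F\vee G)\le d(H,G)\qquad\text{whenever $H\le F$ and $H\le G$.}
\end{equation}
\end{defi}

Let $R(\LL)$ be the quotient of $\Z[x_F:F>\zero]$ by the products $x_Fx_G$
with $F,G$ incomparable. For $\zero\le F<G$ put
\[
 \theta_G\coloneqq\sum_{T\ge G}x_T,\qquad
 g_{F,G}\coloneqq x_F\,\theta_G^{\,d(F,G)},
\]
where the factor $x_F$ is omitted if $F=\zero$. Define
\begin{align*}
 A(\LL)&\coloneqq R(\LL)/\langle g_{F,G}:F<G\rangle,\\
 FY(\LL)&\coloneqq\{x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}:
 \zero=F_0<F_1<\cdots<F_\ell,\ 1\le a_j<d(F_{j-1},F_j)\}.
\end{align*}

\begin{lem}\label{lem:join}
Let $F,G>\zero$ with $F\not\ge G$. Then $x_F\theta_G=x_F\theta_{F\vee G}$ in
$R(\LL)$. Consequently, if $H\le F$ and $H\le G$, then
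$x_F\theta_G^{\,d(H,G)}$ is a multiple of $g_{F,F\vee G}$.
\end{lem}

\begin{proof}
An element $T\ge G$ cannot satisfy $T\le F$, so $x_Fx_T=0$ unless
$T\ge F\vee G$. This is the first claim. It gives
$x_F\theta_G^{\,e}=x_F\theta_{F\vee G}^{\,e}$ for all $e$, and the second claim
follows from \eqref{eq:sub}.
\end{proof}

\subsection{Deleting an atom}

\begin{lem}\label{lem:divide}
Let $K$ be an ideal of a commutative ring $B$, and suppose that $s^mK=0$ for
some $s\in B$ and $m\ge1$. Then, as $B$-modules,
\[
 B[x]/\langle xK,(x+s)^m\rangle
 =B\oplus x(B/K)\oplus\cdots\oplus x^{m-1}(B/K).
\]
\end{lem}

\begin{proof}
The ring $B[x]/\langle(x+s)^m\rangle$ is free over $B$ with basis
$1,x,\ldots,x^{m-1}$. Let $N$ be its submodule $xK\oplus\cdots\oplus x^{m-1}K$.
For $k\in K$, expanding $(x+s)^mk=0$ and using $s^mk=0$ shows that
$x^mk\in N$. So $N$ is the ideal generated by $xK$.
\end{proof}

\begin{thm}\label{thm:lattice}
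For every weighted lattice $\LL$, the set $FY(\LL)$ is a $\Z$-basis of
$A(\LL)$.
\end{thm}

\begin{proof}
We use induction on $|\LL|$. If $|\LL|=1$, then $A(\LL)=\Z$ and
$FY(\LL)=\{1\}$. Otherwise choose an atom $p$. The subsets $\LL\setminus p$ and
$\LL_{\ge p}$ are closed under joins, have least elements, and inherit
\eqref{eq:sub}. They are therefore smaller weighted lattices. Put
\[
 B=A(\LL\setminus p),\qquad x=x_p,\qquad s=\sum_{F>p}x_F,\qquad m=d(\zero,p),
\]
and let $K$ be the ideal of $B$ generated by
\[
 x_F\quad(F\text{ incomparable with }p)\qquad\text{and}\qquad
 \theta_G^{\,d(p,G)}\quad(G>p).
\]
Since $p$ is an atom, $x$ occurs in $\theta_p=x+s$ and in no other $\theta_G$.
So the relations of $A(\LL)$ indexed by pairs not containing $p$ are the
relations of $B$. The others are $g_{\zero,p}=(x+s)^m$ and the products of $x$
with the generators of $K$. Thus
\begin{equation}\label{eq:keel}
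 A(\LL)=B[x]/\langle xK,(x+s)^m\rangle .
\end{equation}

\smallskip\noindent
(i) \emph{We have $B/K=A(\LL_{\ge p})$.}
Set $x_F=0$ for all $F$ incomparable with $p$; the variables that remain are
those of $\LL_{\ge p}$. The relations of $B$ indexed by two elements above $p$,
together with the generators $\theta_G^{\,d(p,G)}$ of $K$, are exactly the
relations of $A(\LL_{\ge p})$. Any other relation of $B$ either is divisible by
a variable just set to zero, or is some $g_{\zero,G}$. The latter becomes
$\theta_{p\vee G}^{\,d(\zero,G)}$, which is redundant because $p\vee G>p$ and
$d(p,p\vee G)\le d(\zero,G)$.

\smallskip\noindent
(ii) \emph{We have $s^mK=0$.}
Setting $x=0$ gives a homomorphism $R(\LL)\to B$ that sends $\theta_p$ to $s$
and kills every $g_{F,G}$ with $F,G\ne p$. We use it to carry
Lemma~\ref{lem:join} over to $B$. If $F$ is incomparable with $p$, the lemma
with $G=p$ and $H=\zero$ gives $x_Fs^m=0$. Now let $G>p$ and $e=d(p,G)$. The
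difference $s-\theta_G$ is the sum of the $x_F$ with $F>p$ and $F\not\ge G$.
Each of these annihilates $\theta_G^{\,e}$, by the lemma with $H=p$. Hence
$s\,\theta_G^{\,e}=\theta_G^{\,e+1}$, and so
\[
 s^m\theta_G^{\,e}=\theta_G^{\,m+e}=g_{\zero,G}=0 .
\]

\smallskip
By (i) and (ii), Lemma~\ref{lem:divide} turns \eqref{eq:keel} into
\[
 A(\LL)=A(\LL\setminus p)\oplus\bigoplus_{i=1}^{m-1}x^iA(\LL_{\ge p}).
\]
In a chain $\zero<F_1<\cdots<F_\ell$, the atom $p$ can occur only as $F_1$.
Therefore
\[
 FY(\LL)=FY(\LL\setminus p)\sqcup\bigsqcup_{i=1}^{m-1}x^i\,FY(\LL_{\ge p}),
\]
and the induction hypothesis finishes the proof.
\end{proof}

\begin{exa}
Take the subsets of $[3]$, weighted by size. Each singleton has $m=1$, so
deleting the singletons leaves the ring unchanged. The sets $12$, $13$, $23$
are then atoms with $m=2$, and deleting them splits off $\Z x_{12}$,
$\Z x_{13}$, $\Z x_{23}$. What remains is the chain $\emptyset<123$, with ring
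$\Z[x_{123}]/\langle x_{123}^3\rangle$. This matches the description of
$X_{\Sigma_3}$ as $\mathbb P^2$ blown up at three points.
\end{exa}

\subsection{Application to any matroid}

\begin{lem}\label{lem:covers}
Suppose that $d(F,G)=1$ whenever $G$ covers $F$. Then the elements $g_{F,G}$
with $G$ covering $F$ generate the ideal $\langle g_{F,G}:F<G\rangle$ of
$R(\LL)$.
\end{lem}

\begin{proof}
Working modulo these elements, we show that $g_{F,G}=0$ by induction on
$d(F,G)$. If $d(F,G)=1$, then $G$ covers $F$. If $d(F,G)=e+1\ge2$, choose $H<G$
covering $F$, so that $d(H,G)=e$. The difference $\theta_H-\theta_G$ is the sum
of the $x_T$ with $T\ge H$ and $T\not\ge G$. By Lemma~\ref{lem:join}, each
$x_T\theta_G^{\,e}$ is a multiple of $g_{T,T\vee G}$, which is zero by
induction because $d(T,T\vee G)\le e$. Hence
$\theta_G^{\,e+1}=\theta_H\theta_G^{\,e}$, and
$g_{F,G}=g_{F,H}\,\theta_G^{\,e}=0$.
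\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
In each case we apply Theorem~\ref{thm:lattice} to a lattice $\LL$ satisfying
the hypothesis of Lemma~\ref{lem:covers}, so that only covers need to be
considered. Write $\theta_i=\theta_{\cl(i)}=\sum_{F\ni i}x_F$. For a flat
$F\ne\zero$ and $i\notin F$, Lemma~\ref{lem:join} gives
\begin{equation}\label{eq:cover}
 g_{F,F\vee\cl(i)}=x_F\theta_i .
\end{equation}

(a) Take $\LL=\LL(M)$ and $r=\rk$. The covers of $\zero=\emptyset$ give the
relations $\theta_i=0$. By \eqref{eq:cover}, these imply the relations from all
other covers. Thus $A(\LL)=A(M)$ and $FY(\LL)=FY(M)$.

(b) Let $\LL$ be $\LL(M)$ with a new least element $\zero$ adjoined. Put
$r(\zero)=-1$ and $r=\rk$ on flats. This function is submodular, since $\zero$
is comparable with every element. Every flat now has a variable. The only cover
of $\zero$ is the least flat, and it gives the relation \eqref{eq:xE}. Modulo
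this relation, $-\theta_i$ equals $\sum_{F\not\ni i}x_F$, which we name $y_i$.
By \eqref{eq:cover}, the other covers give exactly the relations $y_ix_F=0$ for
$i\notin F$. Thus $A(\LL)=\widetilde A(M)$. Finally,
$FY(\LL)=\widetilde{FY}(M)$ because $d(\zero,F_1)=\rk F_1+1$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:perm} and \ref{thm:stell}.

\subsection{The building set description}
Liao and Eur also identify $\widetilde A(M)$ with one of the rings
$D(\LL,\G)$ of \cite{FY}. We have not needed this, but we include a short
verification for completeness.

Let $\LL$ be a finite atomic lattice. A subset $\G\subseteq\LL\setminus\zero$
is a \emph{building set} if, for each $X>\zero$, the join map identifies
$[\zero,X]$ with the product of the intervals $[\zero,G]$ over the maximal
elements $G$ of $\G_{\le X}$. The ring $D(\LL,\G)$ has a generator $z_G$ for
each $G\in\G$. Its relations are $\sum_{G\ge p}z_G=0$ for each atom $p$, and
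$\prod_{G\in C}z_G=0$ for each antichain $C\subseteq\G$ with $|C|\ge2$ whose
join lies in $\G$.

Deleting loops does not change $\widetilde A(M)$, so let $M$ be loopless. Let
$\widetilde\LL$ be the family of subsets of $E\sqcup\{*\}$ consisting of the
independent sets and the sets $F_*=F\cup\{*\}$ for flats $F$. It is closed
under intersection and contains $E_*$ and all singletons, so it is an atomic
lattice. Let $\widetilde\G$ consist of the singletons and the sets $F_*$. This
is a building set, because every other member of $\widetilde\LL$ is an
independent set, and the interval below an independent set is Boolean.

\begin{thm}[Liao, Eur; see \cite{Liao,MM}]
The assignment $z_{\{i\}}\mapsto y_i$, $z_{F_*}\mapsto x_F$ defines an
isomorphism $D(\widetilde\LL,\widetilde\G)\cong\widetilde A(M)$.
\end{thm}

\begin{proof}
The atom $\{*\}$ gives \eqref{eq:xE}. Modulo that relation, the atom $\{i\}$
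gives $y_i=\sum_{F\not\ni i}x_F$. An antichain containing some $F_*$ always has
its join in $\widetilde\G$, and the products over these antichains generate
the same ideal as the quadratic relations in \eqref{eq:aug}. An antichain
$\{\{j\}:j\in S\}$ with $S\subseteq E$ and $|S|\ge2$ has its join in
$\widetilde\G$ exactly when $S$ is dependent.

It remains to check that $\prod_{j\in S}y_j=0$ in $\widetilde A(M)$ for
dependent $S$, a fact also found in \cite{BHMPW}. Choose $i\in S$ lying in
$\cl(S\setminus i)$. A flat that omits $i$ must omit some $j\in S\setminus i$.
So $\prod_{j\in S\setminus i}y_j$ annihilates every term of
$y_i=\sum_{F\not\ni i}x_F$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{rem}
The statements proved here are known, and the bijections $\phi$ and
$\widetilde\phi$ are Liao's. The relations $g_{F,G}$ go back to De~Concini and
Procesi \cite{DCP}. Weighted lattices are the lattices of flats of
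polymatroids, up to adding a constant to $r$. The ring $A(\LL)$ is an integral
form of the Chow ring of Pagaria and Pezzoli \cite{PP} for the maximal building
set, and they obtain its basis by Gr\"obner methods.
Lemma~\ref{lem:covers} is proved by the induction used for
\cite[Theorem~1]{FY}. The two vanishing statements in step (ii) also occur,
with extra factors, among the syzygy reductions of \cite[Theorem~2]{FY} and
\cite{PP}. The simplification here is that removing an atom isolates a single
monic relation, so that Lemma~\ref{lem:divide} replaces Buchberger's criterion
and the remaining reductions.
\end{rem}

\begin{rem}
Equation \eqref{eq:keel} has the shape of the presentation in
\cite[Appendix]{Keel}. Adding flats one at a time imitates the blow-ups of
\cite{DCP}, and inductions of this kind are used in \cite{AHK,PP} to prove the
K\"ahler package. For Hilbert series, the passage from the augmented to the
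ordinary case by adjoining an element to the poset appears in work of Ferroni,
Matherne, and Vecchi \cite{FMV}; the proof of Theorem~\ref{thm:basis}(b)
carries this out for the rings themselves. The permutation action on $FY(M)$
for a general matroid is studied in \cite{ANR}.
\end{rem}

\begin{rem}
We have not reproved the theorem of \cite{FY} for arbitrary building sets,
since Liao's basis theorems turn out not to require it. Nor have we revisited
the $q$-enumeration and cyclic sieving results in the last part of \cite{Liao}.
\end{rem}

\end{document}
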